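# How Much Ambiguity Can Data Remove? Optimal Revision Rules and the Limits of Objective Improvement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision-maker observes independent, possibly non-identical experiments and knows only a time-invariant set containing their sequence of marginals. This paper determines how far data can shrink that set while keeping the truth. For every such set and confidence level, one revision rule has finite-sample coverage and is asymptotically the smallest under all stationary laws of heterogeneity at once. The ambiguity that no reliable rule can remove is the posterior support of a maximal prior, and it depends only on the zero-entropy component of the data. This set determines which objective improvements are feasible in any decision problem, monotone or not. Full-information payoffs are attainable on average in all problems if and only if the initial set has zero topological entropy.

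## 1 Introduction

Cheng (2023) asks when data make a maxmin decision-maker (DM) better off under the true data-generating process (DGP). In that paper, the revised set of DGPs must accommodate the truth if improvement is to be guaranteed. Among sets that do, smaller ones are better in monotone decision problems. Improvement in all problems requires identifying the truth.

These results make the size of the revised set decisive, but they do not say how small it can be. Cheng's empirical distribution method accommodates the truth, and Cheng remarks that sharper rules generally have to be designed for the structure at hand. The gap can be large.

**Example (Introductory Example).** User $i$ likes a product with probability $P_i\in[\theta,\theta+0.4]$, for an unknown $\theta\in[0.1,0.5]$. Offering the product pays 1 if the user likes it and 0 otherwise. An outside option pays $1/4$, and it is the maxmin choice without data.

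Suppose the true probabilities alternate between $0.3$ and $0.7$. The empirical frequency tends to $1/2$, which is compatible with every $\theta$. The empirical distribution method therefore eventually excludes no future, and the DM keeps the outside option.

However, consecutive users disagree with frequency $0.58$. Under $\theta$, the probability of disagreement is at most $0.58-2(\theta-0.3)^2$. The data thus identify $\theta=0.3$. A DM who notices this offers the product and gains at every date.

An arbitrary initial set offers infinitely many patterns to check, and searching too freely will exclude the truth. This paper solves the problem for every compact, time-invariant initial set with full-support marginals on finitely many outcomes.

First, there is a best rule (Theorem 1). It has the prescribed coverage in finite samples under every DGP. Under every stationary law of heterogeneity, it is asymptotically as small as a rule designed with knowledge of that law.

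Second, the limit of learning can be described exactly (Theorems 2 and 3). Among Bayesians who do not regard the data as impossible, one has the largest posterior support. The best rule excludes everything outside this *identified set*, and no rule with vanishing error excludes any part of it. When coverage is required on average and the possible marginals are linearly independent, the DM learns precisely the zero-entropy component of the heterogeneity.

Third, these results bound what data can do for decisions. Ambiguity can be removed on average under every DGP if and only if the initial set has zero entropy (Theorem 4). Whatever the entropy, an act can safely replace the benchmark if it is strictly better throughout the identified set, and only if it is weakly better there (Theorem 5).

Finally, for parametric models such as the example, an explicit block-frequency method is sharp among all rules that accommodate the truth almost surely in Cheng's sense (Theorem 6).

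**Outline.** Section 2 sets up the model. Section 3 constructs the best rule and describes its limit. Section 4 treats decisions, Section 5 parametric models, and Section 6 related work. Proofs are in the Appendix.

## 2 The Decision Environment

Let $S$ be a finite set of outcomes. A DGP is a sequence $P=(P_1,P_2,\dots)\in\Delta(S)^{\mathbb N}$, under which the outcomes $\omega_i\sim P_i$ are independent. Let
$$d(P,Q)=\sum_{i\ge1}2^{-i}\|P_i-Q_i\|_{TV},$$
and let $\sigma$ be the left shift. At date $N\ge0$ the DM has seen $\omega^N=(\omega_1,\dots,\omega_N)$. Payoffs depend on the *future* $F_N=(P_{N+1},P_{N+2},\dots)$.

**Assumption 1.** The initial set $\mathcal P$ is nonempty and compact, all its marginals have full support, and $\sigma\mathcal P=\mathcal P$.

The last condition says that, without data, the same futures are possible at every date. It restricts the DM's knowledge, and does not require any individual DGP to be regular. The assumption implies that all $P_i(s)$ are at least some $\kappa>0$.

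**Revision rules.** Let $\mathcal K$ be the family of closed subsets of $\mathcal P$, including $\emptyset$, and put $d(Q,\emptyset)=1$. It is compact under the Hausdorff metric $d_H(C,C')=\max_{Q\in\mathcal P}|d(Q,C)-d(Q,C')|$. For $\eta\in(0,1)$, write $C^\eta=\{Q\in\mathcal P:d(Q,C)<\eta\}$.

A *revision rule* $R$ selects a set of futures $R_N\in\mathcal K$ using $\omega^N$ and an independent randomization. Its error probability is
$$e_N(P)=\Pr\nolimits_P(F_N\notin R_N).$$

Cheng only requires the truth to lie in the closed convex hull of the revised set. Enlarging a set to all members of $\mathcal P$ in its weakly closed convex hull turns that requirement into containment, and changes none of the maxmin decisions considered here. The lower bounds below therefore apply to Cheng's notion after this enlargement.

Write $\operatorname{Av}_T a_N=T^{-1}\sum_{N=0}^{T-1}a_N$. I consider two guarantees at level $\alpha\in(0,1)$:

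- **(G1) At every date:** $e_N(P)\le\alpha$ for all $N$ and all $P\in\mathcal P$.
- **(G2) On average:** $\operatorname{Av}_T e_N(P)\le\alpha$ for all $T$ and all $P\in\mathcal P$.

(G1) is the finite-sample form of Cheng's Definition 6. (G2) suits a DM who decides repeatedly or at a uniformly drawn date. The corresponding asymptotic errors are
$$\operatorname{err}(R)=\limsup_N\sup_P e_N(P)\ \text{ under (G1)},\qquad \operatorname{err}(R)=\sup_P\limsup_T\operatorname{Av}_T e_N(P)\ \text{ under (G2)}.$$
Unless a guarantee is named, a result holds for each of them.

**Priors.** Priors serve only to evaluate rules, and the DM is not given one. Let $\hat{\mathcal P}$ be the compact set of two-sided sequences $(P_i)_{i\in\mathbb Z}$ with $F_N\in\mathcal P$ for every $N\in\mathbb Z$. Every DGP in $\mathcal P$ has such an extension. A *prior* $\pi$ is a probability on $\hat{\mathcal P}$. It is *stationary* if it is shift-invariant.

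Let $\Pr_\pi$ be the joint law of $P\sim\pi$ and the outcomes $\omega\in S^{\mathbb Z}$. Let $m_\pi$ be the law of the past $\omega^-=(\dots,\omega_{-1},\omega_0)$. Rules never observe $\omega^-$, which only represents the limit of a long sample.

Under (G1), let $\mathcal M$ be the set of all priors. Under (G2), let it be the set of stationary priors. In both cases $\mathcal M$ is convex and weakly compact.

## 3 Optimal Revision Rules

### 3.1 One Rule for All Environments

An *ambiguity index* is a continuous map $\ell:\mathcal K\to[0,1]$. It is *strict* if $C\subsetneq C'$ implies $\ell(C)<\ell(C')$. For a dense sequence $(Q^j)$ in $\mathcal P$, one strict index is $\sum_j2^{-j}(1-d(Q^j,C))$.

For a stationary prior $\mu$, define
$$v_\mu(\alpha)=\inf_{R,\,T}\operatorname{Av}_T\mathbb E_\mu\ell(R_N),$$
where $R$ ranges over all rules with the guarantee at level $\alpha$. These rules may be tailored to $\mu$. A rule has *finite memory* if, for some $k$ and all large $N$, its distribution over sets is a fixed function of the last $k$ outcomes.

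**Theorem 1.** *For each $\alpha$ and index $\ell$, there is a rule $R^*$ with the guarantee at level $\alpha$ such that:*

*(i) for every stationary prior $\mu$, $\operatorname{Av}_T\mathbb E_\mu\ell(R^*_N)\to v_\mu(\alpha)$;*

*(ii) for every finite-memory rule $R$ with the same guarantee and every outcome sequence,*
$$\limsup_T\operatorname{Av}_T\mathbb E\big[\ell(R^*_N)-\ell(R_N)\mid\omega^N\big]\le0.$$

The rule divides time into growing blocks. It uses earlier blocks to choose a valid procedure for the next one. Independence ensures that this search costs no coverage.

### 3.2 The Identified Set

Fix a stationary prior $\mu$. Call $\pi\in\mathcal M$ *unrefuted* if $m_\mu\ll m_\pi$. Its posterior about the future is then defined for $m_\mu$-almost every past.

**Lemma 1.** *There is an unrefuted $\pi^*\in\mathcal M$ such that, for every unrefuted $\pi\in\mathcal M$,*
$$\operatorname{supp}\Pr\nolimits_\pi(F_0\in\cdot\mid\omega^-)\subseteq I(\omega^-):=\operatorname{supp}\Pr\nolimits_{\pi^*}(F_0\in\cdot\mid\omega^-)\qquad m_\mu\text{-a.s.}$$

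The *identified set* at date $N$ is $I_N=I(\dots,\omega_{N-1},\omega_N)$.

**Theorem 2.** *Let $\ell$ be strict, and let $R^*$ be the rule of Theorem 1 at any level. For every stationary prior $\mu$, the following hold.*

*(i) For every $\eta$, $\operatorname{Av}_T\Pr_\mu(R^*_N\not\subseteq I_N^\eta)\to0$.*

*(ii) For every $\eta$ and $\gamma>0$, there is $a>0$ such that every rule with $\operatorname{err}(R)\le a$ satisfies*
$$\limsup_T\operatorname{Av}_T\Pr\nolimits_\mu(I_N\not\subseteq R_N^\eta)\le\gamma.$$
*In particular, this limit is zero when $\operatorname{err}(R)=0$.*

*(iii) Some rule, which may depend on $\mu$, has $\operatorname{err}(R)=0$ and $\operatorname{Av}_T\mathbb E_\mu d_H(R_N,I_N)\to0$.*

Parts (ii) and (iii) say that $I_N$ is exactly the limit of learning with vanishing error. Part (i) says that one rule learns this much under every $\mu$, at an arbitrarily small error level.

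**Remark 1.** Under (G1), the averages in Theorems 1(i) and 2 can be replaced by ordinary limits. At date $N$, draw $n$ uniformly from $\{0,\dots,N\}$ and apply $R^*_n$ to the last $n$ outcomes. This preserves (G1). By stationarity, the performance of this rule at date $N$ equals the average performance of $R^*$ up to that date. The proofs of Theorem 2(ii) and (iii) already work date by date.

The two guarantees can give different identified sets. Let $\mathcal P$ contain the sequences that equal $p$ except for at most one occurrence of $q$, and let the truth be constantly $p$. Under (G1), $I_N=\mathcal P$, since any future can follow the observed past. Under (G2), $I_N$ is a singleton, since there is only one stationary prior.

### 3.3 What Is Learned

The *Pinsker $\sigma$-field* of a stationary process is its largest shift-invariant sub-$\sigma$-field of zero Kolmogorov–Sinai entropy. It contains, for example, fixed parameters and the phases of seasonal cycles. Let $\Pi_\mu$ be the Pinsker $\sigma$-field of $(P_i)$ under $\mu$, and let $\mathcal T=\bigcap_n\sigma(\omega_i:i\le-n)$ be the remote past of the data.

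**Theorem 3.** *Let $\mu$ be stationary.*

*(i) Up to null sets, $I_0$ is $\mathcal T$-measurable. Consequently, the process $(I_N)$ has zero entropy, and $I_N=J(F_N)$ almost surely for a measurable map $J:\mathcal P\to\mathcal K$.*

*(ii) Suppose all marginals belong to a linearly independent subset of $\Delta(S)$. Under (G2),*
$$I_0=\operatorname{supp}\mu(F_0\in\cdot\mid\Pi_\mu)\qquad\text{a.s.}$$

By (i), the limit depends on the DGP and not on sampling luck. Recent outcomes can make a future less likely, but cannot rule it out. In (ii), the limit does not depend on how close the possible marginals are to one another.

Theorem 3 also shows that a rule which works for all $\mu$ must in general tolerate a positive error level.

**Proposition 1.** *Let $\mathcal P=\{p,q\}^{\mathbb N}$ with $p\ne q$. Under (G2), no rule with $\operatorname{err}(R)=0$ satisfies the conclusion of Theorem 2(i) for every stationary $\mu$.*

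## 4 Objective Improvements

A *decision problem* $D$ is a finite set of acts, each a real function of finitely many future outcomes. It is *basic* if it has two acts, one of them constant. Write $W(f,Q)$ for the expected payoff of $f$ under the future $Q$. This is Lipschitz in $Q$.

The benchmark $b\in D$ maximizes $\min_{Q\in\mathcal P}W(f,Q)$. The data-revised decision maximizes $\min_{Q\in R_N}W(f,Q)$, and is $b$ if $R_N$ is empty. A *procedure* is any sequence of possibly randomized choices $\delta_N(\omega^N)\in D$. It may be tailored to $D$ and need not use a revised set. Its *regret* is $\max_{f\in D}W(f,F_N)-W(\delta_N,F_N)$.

### 4.1 When Ambiguity Can Be Removed

Let $r(n,\epsilon)$ be the number of sup-norm $\epsilon$-balls needed to cover $\{(P_1,\dots,P_n):P\in\mathcal P\}$. The topological entropy of $\mathcal P$ is
$$h(\mathcal P)=\lim_{\epsilon\downarrow0}\limsup_n n^{-1}\log r(n,\epsilon).$$

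**Theorem 4.** *The following are equivalent.*

*(i) $h(\mathcal P)=0$.*

*(ii) Some rule satisfies $\sup_P\operatorname{Av}_T\big(e_N(P)+\mathbb E_P\operatorname{diam}R_N\big)\to0$.*

*(iii) For some rule, the data-revised decisions have vanishing average expected regret in every decision problem, uniformly over $\mathcal P$.*

*(iv) In each basic decision problem, some procedure has vanishing average expected regret under every $P\in\mathcal P$.*

For example, the cycles $P_i=\frac12+\frac15\cos(\beta i+\phi)$, with unknown frequency and phase, have $r(n,\epsilon)=O(n/\epsilon^2)$. They can therefore be learned completely. The introductory example has positive entropy and cannot.

### 4.2 Improvements When Ambiguity Remains

Let $Z_f=\{Q\in\mathcal P:W(f,Q)\ge W(b,Q)\}$. Call a procedure *safe* if the rule $R_N=Z_{\delta_N}$ has $\operatorname{err}(R)=0$. This means that the probability of doing objectively worse than the benchmark vanishes. For nonempty $C$, define
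$$V(C)=\max_{f\in D}\min_{Q\in C}\big[W(f,Q)-W(b,Q)\big]\ge0.$$

**Theorem 5.** *Fix a decision problem and a stationary prior $\mu$.*

*(i) Every safe procedure satisfies $\operatorname{Av}_T\Pr_\mu(I_N\not\subseteq Z_{\delta_N})\to0$.*

*(ii) Let $R$ be the rule in Theorem 2(i) or 2(iii). Let $\delta_N$ attain $V(R_N)$, with $\delta_N=b$ if $R_N$ is empty. Whenever $F_N\in R_N$, the choice $\delta_N$ is objectively at least as good as $b$. For every $\epsilon>0$,*
$$\operatorname{Av}_T\Pr\nolimits_\mu\Big(F_N\in R_N,\ \ W(\delta_N,F_N)<W(b,F_N)+V(I_N)-\epsilon\Big)\to0.$$
*With the rule in Theorem 2(iii), this procedure is safe.*

Strict improvement is thus available when some act beats the benchmark throughout $I_N$. If every other act loses to the benchmark somewhere on $I_N$, a safe procedure must asymptotically keep the benchmark. The rule $R^*$ depends on neither $D$ nor $\mu$, so one error level $\alpha$ covers all decision problems simultaneously.

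## 5 An Application with Parametric Models

Let $\Theta$ be a compact metric space. Let $\theta\mapsto\Gamma_\theta$ have compact graph, with each $\Gamma_\theta$ a nonempty set of full-support distributions. Consider
$$\mathcal P=\bigcup_{\theta\in\Theta}\Gamma_\theta^{\mathbb N}.$$
This class includes the introductory example, and Cheng's Bernoulli model when its probabilities are kept away from 0 and 1. Define
$$\mathcal H_k(\theta)=\operatorname{co}\{p_1\otimes\dots\otimes p_k:p_i\in\Gamma_\theta\}.$$

Let $\Phi_{N,k}$ be the empirical distribution of the $N-k+1$ blocks of $k$ consecutive outcomes. The *block-frequency method* retains $\theta$ if, for every $k\le N/2$, the sup-norm distance from $\Phi_{N,k}$ to $\mathcal H_k(\theta)$ is at most
$$\epsilon_{N,k}=k\sqrt{\frac2N\log\frac{2(2|S|)^kN(N+1)}{\alpha}}.$$
Its revised set $R^B_N$ is the union of $\Gamma_\theta^{\mathbb N}$ over the retained parameters.

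For an ergodic stationary prior $\mu$, let $\nu$ be the law of $(\omega_1,\omega_2,\dots)$ and $\nu_k$ the law of $\omega^k$. Put
$$\Theta(\nu)=\{\theta:\nu_k\in\mathcal H_k(\theta)\text{ for all }k\},\qquad I_\nu=\bigcup_{\theta\in\Theta(\nu)}\Gamma_\theta^{\mathbb N}.$$

**Theorem 6.**

*(i) Under every $P\in\mathcal P$, the block-frequency method errs only finitely often almost surely. With probability at least $1-\alpha$, it never errs.*

*(ii) Under every ergodic stationary $\mu$, $d_H(R^B_N,I_\nu)\to0$ almost surely.*

*(iii) If a rule has $e_N(P)\to0$ for each $P\in\mathcal P$, then $\Pr_\mu(I_\nu\subseteq R_N^\eta)\to1$ for every such $\mu$ and every $\eta$.*

Part (iii) requires no uniformity in $P$. It covers every rule that accommodates the truth asymptotically almost surely (Cheng's Definition 4), including rules tailored to a particular pattern. The introductory example shows that using only $k=1$ can lose all the available information.

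## 6 Related Literature

The environment, the notion of objective improvement and the requirement of accommodating the truth come from Cheng (2023). Marinacci (2002) and Marinacci and Massari (2019) give conditions under which ambiguity fades under Bayesian updating of multiple priors. Epstein and Schneider (2007) model ambiguity that persists. Epstein, Kaido and Seo (2016) construct confidence regions that are robust to unknown heterogeneity. These papers analyze particular procedures, whereas the results here compare all revision rules.

The link between zero entropy and the separation of signal from noise goes back to Furstenberg (1967). McGoff and Nobel (2020) prove that minimum-risk fitting is consistent for zero-entropy families and can fail otherwise. Yang and Barron (1999) relate prediction risk to metric entropy. Theorem 4 is a decision-theoretic counterpart of these results. The main contribution here concerns the case in which the signal cannot be recovered: the smallest attainable set, and one rule that attains it.

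Jackson, Kalai and Smorodinsky (1999) and Al-Najjar and Shmaya (2014) describe what a Bayesian with a given prior can learn in terms of the tail $\sigma$-field. The latter paper also uses the equality of past and future tails. Here the DM has no prior, and coverage must hold under every DGP.

Two proof devices are borrowed. The search over procedures uses the projected gradient method of Zinkevich (2003). The minimax passage from singularity to a uniform test is classical; a close version appears in Lev, Peled and Peres (2015), who credit Tsirelson.

The general optimality results concern stationary laws of heterogeneity. For an individual DGP, the comparison is only with finite-memory rules. I obtain no convergence rates, and the general rule is not designed to be computationally efficient.

## Appendix A: Proofs of Results

I use the following standard results. Entropy statements hold modulo null sets and do not require ergodicity.

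- **(F1)** (Fan, 1953.) Let $X$ be convex and $Y$ compact and convex. If $L(x,y)$ is convex in $x$, and concave and continuous in $y$, then $\inf_x\max_yL=\max_y\inf_xL$.
- **(F2)** (Rokhlin and Sinai, 1961.) The past tail, future tail and Pinsker $\sigma$-field of a finite-valued stationary process coincide.
- **(F3)** (Pinsker's formula; see Glasner, 2003.) If $(\omega_i)$ is such a process and $\mathcal Z$ is a shift-invariant $\sigma$-field of zero entropy in the same system, then $H(\omega_0\mid\omega_{<0},\mathcal Z)=H(\omega_0\mid\omega_{<0})$.
- **(F4)** (Variational principle; Walters, 1982.) $h(\mathcal P)$ is the supremum of the entropies of stationary priors.

### A.1 Proof of Theorem 1

For each $j$, cover $\mathcal P$ by finitely many closed sets of diameter at most $1/j$. Let $\mathcal C_j$ be the finite family of their unions. Round a set $C$ up to the union of the covering sets that meet it. Rounding does not increase errors, and it changes $\ell$ by an amount that tends to zero uniformly as $j\to\infty$.

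A *block policy* of length $j$ specifies a distribution $\psi(\cdot\mid w)$ on $\mathcal C_j$ for each history $w$ of length less than $j$. Let $\Psi_j$ be the set of policies satisfying the guarantee over these $j$ dates. It is nonempty, compact and convex, since the constraints are linear and always reporting $\mathcal P$ is feasible.

Given the outcomes of a block, the total index of $\psi$, averaged over its randomization, is a linear function $g\cdot\psi$. Choose $B_j>0$ bounding all the Euclidean norms $\|g\|$, and put $c_j=B_j^2(\operatorname{diam}\Psi_j)^2/2$.

The rule proceeds in stages. Stage $j$ consists of $n_j\ge\max\{1,c_{j+1}\}$ consecutive blocks of length $j$. Start it with any $\psi^1\in\Psi_j$. In block $t$, apply $\psi^t$ to the history within that block, and then set
$$\psi^{t+1}=\operatorname{Proj}_{\Psi_j}\big(\psi^t-g^t/B_j^2\big).$$

*Coverage.* Conditional on earlier outcomes, the policy for a block is fixed, and the outcomes from its start onward are governed by a member of $\mathcal P$. The guarantee therefore holds within each block. This gives (G1) directly. For (G2), add the inequalities over the completed blocks and the current partial block.

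*Size.* For any $\psi\in\Psi_j$, projection gives
$$\|\psi^{t+1}-\psi\|^2\le\|\psi^t-\psi\|^2-2B_j^{-2}g^t\cdot(\psi^t-\psi)+B_j^{-2}.$$
Summing yields $\sum_{t\le n}g^t\cdot(\psi^t-\psi)\le c_j+n/2$.

Let $K(T)$ be the number of blocks completed by date $T$. Block lengths diverge, so $K(T)=o(T)$. By the choice of $n_j$, the preceding bounds sum over stages to at most $c_1+3K(T)/2$. The unfinished block has length at most $K(T)+1$.

Let $R$ be any rule with the guarantee, and let $R^\circ$ restart $R$ at the beginning of each block. Taking $\psi$ to be the rounding of the first $j$ dates of $R$ gives, uniformly over outcome sequences,
$$\operatorname{Av}_T\mathbb E\big[\ell(R_N^*)-\ell(R_N^\circ)\mid\omega^N\big]\le o(1).\tag{A.1}$$

If $R$ has finite memory, the conditional laws of $R_N$ and $R_N^\circ$ differ at a bounded number of dates per block. This proves (ii).

For (i), fix $R$ and $T'$. Restarting $R$ every $T'$ dates preserves the guarantee. By stationarity, the resulting rule has expected total index at most $j\operatorname{Av}_{T'}\mathbb E_\mu\ell(R_N)+T'$ in a block of length $j$. Applying (A.1) to it shows that $\limsup_T\operatorname{Av}_T\mathbb E_\mu\ell(R_N^*)\le v_\mu(\alpha)$. Each of these averages is at least $v_\mu(\alpha)$ by definition. ∎

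### A.2 Proof of Lemma 1

For open $U\subseteq\mathcal P$, put $m_{\pi,U}(B)=\Pr_\pi(F_0\in U,\ \omega^-\in B)$. Let $(U_j)$ be a countable base. Let $A_j(\pi)$ be the set where the $m_\mu$-absolutely continuous part of $m_{\pi,U_j}$ has positive density. For a countable mixture of priors with positive weights, $A_j$ is the union of their sets, modulo $m_\mu$.

Choose $\pi^n\in\mathcal M$ approaching the supremum of $\sum_j2^{-j}m_\mu(A_j(\pi))$, and put
$$\pi^*=\tfrac12\mu+\sum_{n\ge1}2^{-n-1}\pi^n.$$
This prior is unrefuted and attains the supremum. Mixing it with any $\pi\in\mathcal M$ shows that $A_j(\pi)\subseteq A_j(\pi^*)$ modulo $m_\mu$.

If $\pi$ is unrefuted, the absolutely continuous part of $m_\pi$ has positive density $m_\mu$-almost everywhere. Then $A_j(\pi)=\{\Pr_\pi(F_0\in U_j\mid\omega^-)>0\}$, which is the event that the posterior support meets $U_j$. The lemma follows. ∎

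Every open set is a countable union of basic ones. The construction therefore also gives, for every $\pi\in\mathcal M$ and open $U$,
$$m_{\pi,U}\ \perp\ m_\mu|_{\{I\cap U=\emptyset\}}.\tag{A.2}$$

### A.3 Proof of Theorem 2

Call a function of $\omega^-$ *local* if it depends on finitely many coordinates.

**Lemma 2.** *Let $C(\omega^-)\in\mathcal K$ be local. Suppose $G:\hat{\mathcal P}\to[0,\infty)$ is continuous, $\Pr_P(F_0\notin C)\le G(P)$ for all $P$, and $\max_{\pi\in\mathcal M}\int G\,d\pi<\epsilon$. For some $N_0$, the rule that reports $\mathcal P$ before $N_0$, and afterwards applies $C$ to the latest outcomes, has the guarantee at level $\epsilon$.*

*Proof.* Extend $P$ to a two-sided sequence. For $N_0$ large enough to evaluate $C$, we have $e_N(P)\le G(\sigma^NP)$. Under (G1), $\mathcal M$ contains all point masses, so $G<\epsilon$.

Under (G2), $\max_P\operatorname{Av}_TG(\sigma^NP)<\epsilon$ for all large $T$. Otherwise a weak limit of measures $\operatorname{Av}_T\delta_{\sigma^NP}$ would be a stationary prior with $\int G\ge\epsilon$. Take $N_0$ beyond this threshold, and note that no errors occur before $N_0$. ∎

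Rules $R^j$ at levels $2^{-j}$ can be *spliced*. Given any dates $N_1<N_2<\cdots$, report $\mathcal P$ before $N_1$ and use $R^j$ on $[N_j,N_{j+1})$. Under (G1), the errors tend to zero uniformly. Under (G2), for every $m$,
$$\sup_P\operatorname{Av}_Te_N(P)\le N_m/T+2^{1-m}.\tag{A.3}$$
In both cases the spliced rule has $\operatorname{err}=0$.

**Lemma 3.** *For all $\epsilon$ and $\eta$, some rule $R'$ has the guarantee at level $\epsilon$ and satisfies $\Pr_\mu(R'_N\not\subseteq I_N^\eta)\le\epsilon$ for all large $N$.*

*Proof.* Cover $\mathcal P$ by open balls $O_1,\dots,O_n$ of radius $\eta/3$. Let $U_i$ be the concentric open ball of twice that radius. Choose continuous $g_i$ with $1_{O_i}\le g_i\le1_{U_i}$, and put $B_i=\{I\cap U_i=\emptyset\}$. For local $\varphi$ with values in $[0,1]$, define
$$L_i(\varphi,\pi)=\mathbb E_\pi[g_i(F_0)\varphi]+\mathbb E_\mu[(1-\varphi)1_{B_i}].$$
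This is affine in each argument and continuous in $\pi$.

Fix $\pi\in\mathcal M$. By (A.2), the indicator of some Borel set makes both terms zero. Approximating it in $L^1(m_\pi+m_\mu)$ by local functions gives $\inf_\varphi L_i(\varphi,\pi)=0$. By (F1), there is a local $\varphi_i$ with $\max_\pi L_i(\varphi_i,\pi)<\epsilon/(2n)$.

Set
$$C=\mathcal P\setminus\bigcup\{O_i:\varphi_i>1/2\},\qquad G(P)=2\sum_ig_i(F_0)\,\mathbb E_P\varphi_i.$$
Lemma 2 turns $C$ into a rule at level $\epsilon$. By Markov's inequality, with $m_\mu$-probability at least $1-\epsilon$, every $O_i$ with $I\cap U_i=\emptyset$ is removed. On that event, each point of $C$ lies in some $O_i$ for which $U_i$ meets $I$. Hence $C\subseteq I^\eta$. Stationarity transfers this statement to date $N$. ∎

*Proof of (i).* A rule at level $\alpha+\epsilon$ becomes a rule at level $\alpha$ if it is used with probability $\alpha/(\alpha+\epsilon)$ and $\mathcal P$ is reported otherwise. Thus
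$$v_\mu(\alpha)\le v_\mu(\alpha+\epsilon)+\epsilon/\alpha.$$

Take $R'$ from Lemma 3, with $\eta/2$ in place of $\eta$. The rule $R^*\cap R'$ has level $\alpha+\epsilon$, so its average expected index is at least $v_\mu(\alpha+\epsilon)$. Theorem 1 gives
$$\limsup_T\operatorname{Av}_T\mathbb E_\mu\big[\ell(R_N^*)-\ell(R_N^*\cap R'_N)\big]\le\epsilon/\alpha.$$

The pairs $C'\subseteq C$ with $d_H(C',C)\ge\eta/2$ form a compact set. By strictness, $\ell(C)-\ell(C')\ge c$ on this set, for some $c>0$ independent of $\epsilon$. If $R'_N\subseteq I_N^{\eta/2}$ and $R_N^*\not\subseteq I_N^\eta$, then $(R_N^*\cap R'_N,R_N^*)$ is such a pair. Therefore
$$\limsup_T\operatorname{Av}_T\Pr\nolimits_\mu(R_N^*\not\subseteq I_N^\eta)\le\epsilon+\epsilon/(\alpha c).$$
Let $\epsilon\downarrow0$.

*Proof of (ii).* Cover $\mathcal P$ by open sets $U_1,\dots,U_n$ of diameter less than $\eta$. Put $h_i=\Pr_{\pi^*}(F_0\in U_i\mid\omega^-)$. Let $\tilde R_N$ be $R_N$ applied to $(\omega_{1-N},\dots,\omega_0)$. Under $\mu$, the pair $(I_0,\tilde R_N)$ has the same law as $(I_N,R_N)$.

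If $I_0\not\subseteq\tilde R_N^\eta$, some $U_i$ has $h_i>0$ and misses $\tilde R_N$. Since $m_\mu\le2m_{\pi^*}$, for $t>0$ we have
$$\Pr\nolimits_\mu(h_i\ge t,\ \tilde R_N\cap U_i=\emptyset)\le\frac2t\,\mathbb E_{\pi^*}\big[h_i1_{\{\tilde R_N\cap U_i=\emptyset\}}\big]\le\frac2t\Pr\nolimits_{\pi^*}(F_0\notin\tilde R_N).$$
Hence
$$\Pr\nolimits_\mu(I_N\not\subseteq R_N^\eta)\le\sum_im_\mu(0<h_i<t)+\frac{2n}t\int e_N(F_{-N})\,d\pi^*.$$

Choose $t$ so that the sum is at most $\gamma/2$, and put $a=\gamma t/(4n)$. Under (G1), the integral is at most $\sup_Pe_N(P)$. Under (G2), $\pi^*$ is stationary, so the integral equals $\int e_N(F_0)\,d\pi^*$, and the reverse Fatou lemma bounds the upper limit of its averages by $\operatorname{err}(R)$. This proves (ii).

*Proof of (iii).* Apply Lemma 3 with $\epsilon=\eta=2^{-j}$. Splice the resulting rules, starting each after its conclusion has begun to hold. The spliced rule has $\operatorname{err}=0$ and $\Pr_\mu(R_N\not\subseteq I_N^\eta)\to0$ for every $\eta$. Part (ii) gives the reverse inclusion. ∎

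### A.4 Proof of Theorem 3

**Lemma 4.** *Under any prior, the conditional laws of $F_0$ given $\omega^-$ and given $\mathcal T$ have the same support almost surely.*

*Proof.* Fix an open $U$, and let $B=\{\Pr_\pi(F_0\in U\mid\omega^-)=0\}$. Let $B'$ consist of the pasts that differ from a member of $B$ in finitely many coordinates. This is a Borel set in $\mathcal T$.

By independence and full support, $\Pr_P(B)=0$ implies $\Pr_P(B')=0$. Hence $\Pr_\pi(F_0\in U,\ B')=0$, so $\Pr_\pi(F_0\in U\mid\mathcal T)=0$ almost surely on $B$. Conversely, $\{\Pr_\pi(F_0\in U\mid\mathcal T)=0\}\subseteq B$ almost surely, because $\mathcal T\subseteq\sigma(\omega^-)$. Apply this to a countable base. ∎

**Lemma 5.** *Let $\pi$ be stationary. The following hold modulo $\Pr_\pi$.*

*(a) $\mathcal T\subseteq\sigma(F_0)$ and $\mathcal T\subseteq\Pi_\pi$.*

*(b) $\Pi_\pi$ and $\omega$ are conditionally independent given $\mathcal T$.*

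*(c) If $\pi$ has zero entropy, $P$ is $\mathcal T$-measurable. Otherwise $P_1$ is not measurable with respect to $\omega^-$.*

*(d) If the possible marginals are linearly independent, then $\mathcal T=\Pi_\pi$.*

*Proof.* (a) By (F2), an event in $\mathcal T$ agrees with an event in the future tail of $\omega$. Given $F_0$, that event has probability 0 or 1 by Kolmogorov's zero–one law. Thus $\mathcal T\subseteq\sigma(F_0)$. Since $\mathcal T$ is shift-invariant and has zero entropy by (F2), it is contained in $\Pi_\pi$.

(b) By (F3), $\omega_n$ is independent of $\Pi_\pi$ given $\omega_{<n}$. For bounded $\Pi_\pi$-measurable $f$, it follows that $\mathbb E[f\mid\omega_{\le n}]$ does not depend on $n$. Martingale convergence as $n\to\pm\infty$ gives $\mathbb E[f\mid\omega]=\mathbb E[f\mid\mathcal T]$.

(c) With zero entropy, $\Pi_\pi=\sigma(P)$. Then (a) and (b) give
$$P_i(s)=\Pr(\omega_i=s\mid\Pi_\pi)=\Pr(\omega_i=s\mid\mathcal T).$$
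Conversely, suppose $P_1$ is measurable with respect to $\omega^-$. Its conditional support is then a singleton, so Lemma 4 makes it $\mathcal T$-measurable. By shift invariance, so is every $P_i$. By (a), $\pi$ has zero entropy.

(d) Let $f$ be bounded and $\Pi_\pi$-measurable, and put $f'=f-\mathbb E[f\mid\mathcal T]$. By (a) and (b), $f'$ is a function of $P$ and is orthogonal to all bounded functions of $\omega$. Linear independence gives, for each possible marginal $p$, a function $u_p$ on $S$ whose mean under a possible marginal $q$ is $1_{\{q=p\}}$. Hence
$$0=\mathbb E\Big[f'\prod_{|i|\le n}u_{p_i}(\omega_i)\Big]=\mathbb E\big[f'\,1_{\{P_i=p_i,\ |i|\le n\}}\big]$$
for all $n$ and all $(p_i)$. Thus $f'=0$. ∎

Part (i) of the theorem follows from Lemma 4 applied to $\pi^*$, together with $m_\mu\ll m_{\pi^*}$, Lemma 5(a) applied to $\mu$, and stationarity.

For (ii), both $\mu$ and $\pi^*$ are stationary. The density $d\mu/d\pi^*$ is therefore shift-invariant, and hence $\Pi_{\pi^*}$-measurable. By Lemma 5(d), it agrees with a function of $\omega^-$. It is also the density of $\Pr_\mu$ with respect to $\Pr_{\pi^*}$. The two priors thus have the same posterior given $\omega^-$, $m_\mu$-almost surely. Apply Lemmas 4 and 5(d) to $\mu$. ∎

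### A.5 Proof of Proposition 1

Suppose such a rule exists. Together with Theorem 2(ii), this implies that the continuous functions $\mu\mapsto\operatorname{Av}_T\mathbb E_\mu\operatorname{diam}R_N$ converge pointwise to $u(\mu)=\mathbb E_\mu\operatorname{diam}I_0$. By Baire's theorem, $u$ has a point of continuity in the compact metric space of stationary priors.

By Theorem 3(ii), $u=0$ on mixtures of periodic orbits. It equals $\operatorname{diam}\mathcal P>0$ on finite-order Markov laws with positive transitions, which have full support and trivial tail. The first class is dense (Parthasarathy, 1961). So is the second: mix a given law with a small amount of the uniform law and take its Markov approximations. Thus $u$ is nowhere continuous, a contradiction. ∎

### A.6 Proof of Theorem 4

*(i) implies (ii).* By (F4) and Lemma 5(c), $F_0$ is a function of $\omega^-$ under every stationary $\pi$. Martingale convergence gives $\inf_{\hat Q}\mathbb E_\pi d(F_0,\hat Q)=0$, where $\hat Q$ ranges over local maps into $\Delta(S)^{\mathbb N}$. This expectation is convex in $\hat Q$, and affine and continuous in $\pi$. By (F1), there is a local $\hat Q^j$ for which its maximum over stationary priors is below $4^{-j}$.

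Apply Lemma 2 under (G2), with
$$C=\{Q\in\mathcal P:d(Q,\hat Q^j)\le2^{-j}\},\qquad G(P)=2^j\,\mathbb E_Pd(F_0,\hat Q^j).$$
It gives a rule at level $2^{-j}$ whose sets have diameter at most $2^{1-j}$ from some date on. Splice these rules at sufficiently late dates and use (A.3).

*(ii) implies (iii).* Let $L$ be a common Lipschitz constant for $W(f,\cdot)$, $f\in D$. If $F_N\in R_N$, the data-revised decision has regret at most $L\operatorname{diam}R_N$. Otherwise its regret is bounded by a constant.

*(iii) implies (iv).* This is immediate.

*(iv) implies (i).* If $h(\mathcal P)>0$, some stationary $\mu$ has positive entropy. By Lemma 5(c), the conditional law of some $P_1(s)$ given $\omega^-$ is nondegenerate with positive probability. For some rational $c$, therefore,
$$\rho=\mathbb E_\mu\min\Big\{\mathbb E_\mu[(P_1(s)-c)_+\mid\omega^-],\ \mathbb E_\mu[(c-P_1(s))_+\mid\omega^-]\Big\}>0.$$
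Consider the choice between the constant $c$ and a unit bet that the next outcome is $s$. Even with the infinite past, the least expected regret is $\rho$. By stationarity, every procedure has $\mu$-expected regret at least $\rho$ at every date. Bounded convergence contradicts (iv). ∎

### A.7 Proof of Theorem 5

For (i), stationarity gives
$$\Pr\nolimits_\mu(I_N\not\subseteq Z_{\delta_N})\le\Pr\nolimits_\mu(I_N\not\subseteq Z_{\delta_N}^\eta)+\sum_{f\in D}\Pr\nolimits_\mu(I_0\subseteq Z_f^\eta,\ I_0\not\subseteq Z_f).$$
The averages of the first term vanish by Theorem 2(ii). The sum vanishes as $\eta\downarrow0$, because each $Z_f$ is closed.

For (ii), if $F_N\in R_N$, the objective gain is at least $V(R_N)\ge0$. If also $R_N\subseteq I_N^\eta$, then $V(R_N)\ge V(I_N)-2L\eta$, with $L$ as in A.6. Choose $\eta<\epsilon/(2L)$ and apply Theorem 2(i) or 2(iii). Finally, an objective loss requires $F_N\notin R_N$, so $\operatorname{err}(R)=0$ implies safety. ∎

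### A.8 Proof of Theorem 6

*(i)* Let $P\in\Gamma_\theta^{\mathbb N}$. The mean of $\Phi_{N,k}$ belongs to $\mathcal H_k(\theta)$. For $k\le N/2$, changing one outcome changes each coordinate of $\Phi_{N,k}$ by at most $2k/N$. By the bounded-differences inequality (McDiarmid, 1989), a coordinate deviates from its mean by more than $\epsilon$ with probability at most $2e^{-N\epsilon^2/(2k^2)}$.

A union bound over coordinates and $k$ shows that $\theta$ is discarded at date $N\ge1$ with probability at most $\alpha/(N(N+1))$. These bounds sum to $\alpha$. The union bound and the Borel–Cantelli lemma give (i).

*(ii)* The outcome process is a factor of the product of $\mu$ with an i.i.d. process, so it is ergodic. Thus $\Phi_{N,k}\to\nu_k$ almost surely for every $k$. By Carathéodory's theorem and compactness, each $\mathcal H_k$ has closed graph. Every limit point of retained parameters therefore lies in $\Theta(\nu)$. It follows that $R^B_N\subseteq I_\nu^\eta$ eventually.

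Conversely, let $\theta\in\Theta(\nu)$. For each $k$, some probability on $\Gamma_\theta^{\mathbb N}$ induces $\nu_k$. A weak limit point $\pi_0$ induces $\nu$. By the proof of (i), $\theta$ is eventually retained, $\nu$-almost surely. Applying this to the parameters of a finite $\eta/2$-net of $I_\nu$ gives the reverse inclusion.

*(iii)* By compactness, it suffices to prove that $\Pr_\mu(R_N\cap U=\emptyset)\to0$ for each open $U$ meeting $I_\nu$. Choose $\theta\in\Theta(\nu)$ and $Q\in U\cap\Gamma_\theta^{\mathbb N}$. Choose $m$ such that every member of $\mathcal P$ beginning with $Q_1,\dots,Q_m$ lies in $U$.

Put $\varphi_N=\Pr(R_N\cap U=\emptyset\mid\omega^N)$, and suppose the claim fails. A subsequence of $(\varphi_N)$ then converges weakly in $L^2(\nu)$ to some $\varphi$ with $\mathbb E_\nu\varphi>c>0$. I construct a mixture of DGPs under which the error probability does not vanish.

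Start with $\pi_0$ from (ii) and $\nu^0=\nu$. Suppose $\pi_{j-1}$ is a probability on $\Gamma_\theta^{\mathbb N}$ whose outcome law $\nu^{j-1}$ has bounded density with respect to $\nu$ and satisfies $\mathbb E_{\nu^{j-1}}\varphi>c$.

For $N$ in the subsequence, overwrite the marginals at dates $N+1,\dots,N+m$ with $Q_1,\dots,Q_m$. The resulting outcome law $\lambda_N$ agrees with $\nu^{j-1}$ on the first $N$ outcomes, and $\lambda_N\le\kappa^{-m}\nu^{j-1}$. If $\chi$ depends on finitely many outcomes, then for large $N$,
$$|\mathbb E_{\lambda_N}\varphi-\mathbb E_{\nu^{j-1}}\varphi|\le(1+\kappa^{-m})\|\varphi-\chi\|_{L^1(\nu^{j-1})}.$$
Such functions are dense, so $\mathbb E_{\lambda_N}\varphi\to\mathbb E_{\nu^{j-1}}\varphi$. Weak convergence and the bounded density also give $\mathbb E_{\nu^{j-1}}\varphi_N\to\mathbb E_{\nu^{j-1}}\varphi$.

Choose $N_j$ beyond all previously overwritten dates so that both $\mathbb E_{\lambda_{N_j}}\varphi$ and $\mathbb E_{\nu^{j-1}}\varphi_{N_j}$ exceed $c$. Let $\pi_j$ result from overwriting at $N_j$, and put $\nu^j=\lambda_{N_j}$. This continues the induction.

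Let $\pi_\infty$ be the image of $\pi_0$ under all the overwritings. It is supported on $\Gamma_\theta^{\mathbb N}\subseteq\mathcal P$. Under $\pi_\infty$, the future $F_{N_j}$ lies in $U$, and $\omega^{N_j}$ has the same law as under $\nu^{j-1}$. Hence $\int e_{N_j}\,d\pi_\infty>c$ for every $j$. Since $e_N(P)\to0$ for every $P$, this contradicts bounded convergence. ∎
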